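\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Analytic truncation in the Hardy spaces of the tridisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Jones' interpolation theorem holds on the tridisc up to a double logarithm. If $1<p<\infty$ and $f\in H^p(\T^3)$ has degree at most $N$ in one of the three variables, then for every $\lambda>0$ there is $g\in H^\infty(\T^3)$ with
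\[
\|g\|_\infty\lesssim\lambda\log\log N,\qquad \|f-g\|_p\lesssim\|(|f|-\lambda)_+\|_p .
\]
We also prove a square function form of the theorem, with no loss and no restriction on the degree. In particular, every linear operator $T$ which is bounded from $H^2(\T^3)$ to $L^2(\mu)$ and from $H^\infty(\T^3)$ to $L^\infty(\mu)$ satisfies
\[
\Big\|\big(\sum_j|T\Delta_jf|^2\big)^{\frac12}\Big\|_{L^p(\mu)}\lesssim\|f\|_{H^p(\T^3)},\qquad 2<p<\infty,
\]
where $\Delta_j$ are the tri-parameter Littlewood--Paley projections.
\end{abstract}

\maketitle

\section{Introduction}

A function in the Hardy space $H^p(\T)$, $1<p<\infty$, can be truncated without losing its analyticity. Given $f\in H^p(\T)$ and $\lambda>0$, multiply $f$ by the outer function with modulus $\min(1,\lambda/|f|)$. The product $g$ is analytic and satisfies
\begin{equation}\label{truncation}
\|g\|_\infty\lesssim\lambda,\qquad\|f-g\|_p\lesssim\|(|f|-\lambda)_+\|_p .
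\end{equation}
Up to constants, no measurable function does better. One expresses this by saying that $(H^p,H^\infty)$ is $K$-closed in $(L^p,L^\infty)$. It implies Jones' identity \cite{Jones}
\begin{equation}\label{jones}
(H^p,H^\infty)_{\theta,q}=H^q,\qquad \frac1q=\frac{1-\theta}{p},
\end{equation}
and with it the Marcinkiewicz theorem for operators defined only on analytic functions. See \cite{Pisier,Bourgain} for this point of view.

In several variables the modulus of an outer function cannot be prescribed, and there are no stopping times to take its place. For finite exponents the theory of product Hardy spaces overcomes this, and interpolation is understood in every dimension \cite{CF,JT,Xu}. The endpoint $H^\infty$ is harder. Kislyakov and Xu \cite{KX} proved \eqref{truncation} on the bidisc, by combining a Calder\'on--Zygmund decomposition in one variable with an outer function in the other. Each of these tools can be used only once, and the case of three variables has remained open; see \cite{KZ,Borovitskiy}. For a polynomial of degree $N$ on $\T^3$ one can apply the bidisc theorem with the third variable frozen, and then take a Riesz projection in that variable. This gives \eqref{truncation} with $\lambda\log N$ in place of $\lambda$ in the first inequality. We have not found a better bound in the literature.

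A similar difficulty appears in Shaabani's work on bi-parameter paraproducts \cite{Shaabani}, which was our starting point. There the stopping time is replaced by a function in the dyadic product Hardy space which imitates the indicator of an open set, apart from a small exceptional set. To reach $H^\infty$ we need cut-offs which are analytic, and no exceptional set is allowed.

We construct two kinds of such cut-offs on the tridisc. The first gives \eqref{truncation} with the loss $\log\log N$, where $N$ is the degree in any one of the variables (Theorem \ref{main}). The idea is to apply the method of \cite{KX} to a larger space, made of two octants of frequencies. This produces a function which is analytic in two variables and stays at a bounded distance from the \emph{conjugate} of our function. With its help we can imitate a stopping time in the third variable by operations that are holomorphic in the other two.

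The second kind gives a square function form of \eqref{jones} with no loss (Theorem \ref{second}). It shows that the Marcinkiewicz theorem holds on the tridisc on average over the signs of the Littlewood--Paley pieces. It also gives the conclusion of Jones' theorem for every $f$ with $\sum_j|\Delta_jf|\in L^p$. Here we use a fact special to three variables: of any two rectangles, one is at least as long as the other in two of the three directions.

We do not know whether the factor $\log\log N$ can be removed, so the problem on the tridisc is not completely settled here. We begin with notation and some elementary facts.

\section{Preliminaries}

We identify $\T$ with $\R/\Z$, write $|t|$ for the distance from $t$ to $\Z$, and set $\ip fg=\int f\bar g$. Implied constants depend only on the exponents. By $M$ we denote the strong maximal operator on $\T^3$, and $M_s(f):=M(|f|^s)^{1/s}$. The Fefferman--Stein inequality, applied in each variable, gives
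\begin{equation}\label{FS}
\Big\|\big(\sum_jM_s(f_j)^r\big)^{\frac1r}\Big\|_p\lesssim\Big\|\big(\sum_j|f_j|^r\big)^{\frac1r}\Big\|_p,\qquad 0<s<p,r<\infty .
\end{equation}

Our first lemma is a well-known consequence of the John--Nirenberg inequality.

\begin{lemma}\label{moments}
Let $\phi$ have mean zero on $\T$ and $\|\phi\|_{\mathrm{BMO}}\lesssim1$. Then
\[
\|\phi\|_s^s\le(Cs)^s\|\phi\|_p^p,\qquad 1\le p\le s<\infty .
\]
\end{lemma}

\begin{proof}
If $\|\phi\|_p>1$, apply the John--Nirenberg inequality on the whole circle. Otherwise, consider the maximal dyadic arcs on which the average of $|\phi|^p$ exceeds $1$. Their total length is at most $\|\phi\|_p^p$. On each of them the mean of $\phi$ has modulus at most $2$, so the average of $|\phi|^s$ is at most $(Cs)^s$. Outside them $|\phi|^s\le|\phi|^p$ almost everywhere.
\end{proof}

The second lemma will replace a telescoping sum when no linear order is available.

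\begin{lemma}\label{tournament}
Let $\succeq$ be a reflexive relation on a countable set, not necessarily transitive, in which any two elements are comparable. Let $\beta_i\ge0$ and $\sigma_i:=\sum_{i'\succeq i}\beta_{i'}$. Then
\[
\sum_i\beta_ie^{-\varepsilon\sigma_i}\le\frac2\varepsilon,\qquad\varepsilon>0 .
\]
\end{lemma}

\begin{proof}
If $A$ is a finite subset of $\{i:\sigma_i\le y\}$, then
\[
\Big(\sum_{i\in A}\beta_i\Big)^2\le2\sum_{i\in A}\beta_i\sum_{i'\succeq i}\beta_{i'}\le2y\sum_{i\in A}\beta_i .
\]
Hence $\sum_{\sigma_i\le y}\beta_i\le2y$. Multiply by $\varepsilon e^{-\varepsilon y}$ and integrate over $y>0$.
\end{proof}

\subsection{Hardy spaces and Riesz projections}

\begin{definition}
A function $f\in L^1(\T^3)$ is analytic in $x_l$ if $\hat f(\xi)=0$ for $\xi_l<0$. The space $H^p=H^p(\T^3)$ consists of the functions in $L^p$ which are analytic in all three variables. Such a function has degree at most $N$ in $x_l$ if $\hat f(\xi)=0$ for $\xi_l>N$.
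\end{definition}

Let $P_l$ be the projection onto the frequencies $\xi_l\ge0$, and $P_l^\perp:=I-P_l$. On the circle, the Riesz projections $P$ and $P^\perp$ are bounded on $L^p$ for $1<p<\infty$, are of weak type $(1,1)$, and map $L^\infty$ to $\mathrm{BMO}$.

We use the Calder\'on--Zygmund decomposition in the following form. Given $t>0$, every $g\in L^1(\T)$ can be written as $g=v+d$, where
\begin{equation}\label{CZ}
\|v\|_\infty\le2t,\qquad\|v\|_1\le\|g\|_1,\qquad\int_\T\min\big(|Pd|+|P^\perp d|,t\big)\lesssim\|g\|_1 .
\end{equation}
If $\|g\|_1>t$, take $v=0$. Otherwise, take the usual dyadic decomposition at height $t$. The doubled stopping arcs have total length $O(\|g\|_1/t)$, and outside them $Pd=-P^\perp d$ has $L^1$-norm $O(\|g\|_1)$. The construction is measurable in any additional variables.

For a couple $(X,Y)$ we write
\[
K(t,f;X,Y):=\inf_{g\in Y}\big(\|f-g\|_X+t\|g\|_Y\big),\qquad
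\|f\|_{(X,Y)_{\theta,q}}^q:=\int_0^\infty\big(t^{-\theta}K(t,f;X,Y)\big)^q\frac{dt}t .
\]

\subsection{Littlewood--Paley projections and dyadic rectangles}

Fix an even smooth function $\psi$, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. For $k\in\Z$ let $V_k$ be the Fourier multiplier $\psi(2^{-k}\xi)$ on $\T$; for $k<0$ it is the mean value. We use the same letter for its kernel, which has integral $1$ and satisfies
\begin{equation}\label{kernel}
|V_k(t)|\lesssim_A2^k(1+2^k|t|)^{-A},\qquad k\ge-2,\quad A>0 .
\end{equation}
Put $\Delta_0:=V_0$ and $\Delta_k:=V_k-V_{k-1}$ for $k\ge1$. The multiplier of $V_{k-2}$ is supported in $|\xi|<2^{k-1}$, and for $k\ge1$ that of $\Delta_k$ is supported in $|\xi|>2^{k-1}$. Therefore, for every $a\in L^1(\T)$ and $k\ge0$,
\begin{equation}\label{analytic}
f\text{ analytic}\quad\Longrightarrow\quad(V_{k-2}a)\,\Delta_kf\text{ analytic}.
\end{equation}
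The Poisson kernel $\Po_k$ of radius $1-2^{-k}$, $k\ge0$, satisfies
\begin{equation}\label{harnack}
\Po_k(t)\simeq\frac{2^k}{(1+2^k|t|)^2},\qquad|\Po_k'|\lesssim2^k\Po_k,\qquad\Po_k(t-s)\lesssim(1+2^k|s|)^2\,\Po_k(t).
\end{equation}

For $j\in\Z_+^3$ set $\Delta_j:=\Delta_{j_1}\otimes\Delta_{j_2}\otimes\Delta_{j_3}$ and
\[
S_r(f):=\Big(\sum_{j\in\Z_+^3}|\Delta_jf|^r\Big)^{\frac1r}.
\]
By the Littlewood--Paley theorem, $\|S_2(f)\|_p\simeq\|f\|_p$ for $1<p<\infty$. Let $\D_j$ be the collection of dyadic rectangles $R=I_1\times I_2\times I_3$ with $|I_l|=2^{-j_l}$. Writing $c(I)$ for the center of $I$, we define
\[
\rho_I(t):=\Big(1+\frac{|t-c(I)|}{|I|}\Big)^{-2},\qquad\rho_R(x):=\prod_{l=1}^3\rho_{I_l}(x_l),
\]
so that $\sum_{R\in\D_j}\rho_R\lesssim1$. Finally, Peetre's maximal inequality for band-limited functions \cite[Section 1.3]{Triebel}, after a rescaling of each variable, gives
\begin{equation}\label{peetre}
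|\Delta_jf(x)|\lesssim\rho_R(x)^{-3}\inf_RM_{1/2}(\Delta_jf),\qquad R\in\D_j,\quad x\in\T^3 .
\end{equation}

\section{Truncation of Analytic Functions}

In this section the operators $V_k$, $\Delta_k$ and convolution with $\Po_k$ act in the variable $x_3$. Our main theorem is the following.

\begin{theorem}\label{main}
Let $1<p<\infty$ and $N\ge16$, and let $f\in H^p(\T^3)$ have degree at most $N$ in $x_3$. Then for every $\lambda>0$ there is $g\in H^\infty(\T^3)$ such that
\[
\|g\|_\infty\le C_p\,\lambda\log\log N,\qquad\|f-g\|_p\le C_p\|(|f|-\lambda)_+\|_p .
\]
\end{theorem}

Nothing is assumed about the degree in $x_1$ and $x_2$.

\begin{corollary}\label{maincor}
Let $1<p<q<\infty$, $\theta=1-p/q$ and $f\in H^q(\T^3)$.
\begin{enumerate}
\item[(i)] If $f$ has degree at most $N$ in $x_3$, $N\ge16$, then
\[
\|f\|_{(H^p,H^\infty)_{\theta,q}}\lesssim(\log\log N)^\theta\|f\|_q .
\]
The same bound holds for $\|Tf\|_{L^q(\mu)}$ whenever $T$ is a linear operator of norm at most $1$ from $H^p$ to $L^p(\mu)$ and from $H^\infty$ to $L^\infty(\mu)$.
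\item[(ii)] If the $L^q$ modulus of continuity of $f$ in $x_3$ is $O\big((\log\log\frac1t)^{-\beta}\big)$ for some $\beta>\theta$, then $f\in(H^p,H^\infty)_{\theta,q}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The theorem gives $K(t,f;H^p,H^\infty)\lesssim K(t\log\log N,f;L^p,L^\infty)$, and (i) follows from $(L^p,L^\infty)_{\theta,q}=L^q$. In (ii), \eqref{kernel} gives $\|f-V_kf\|_q=O((\log k)^{-\beta})$. Take $k_i=2^{2^i}$. By (i), the norm of $(V_{k_{i+1}}-V_{k_i})f$ in the interpolation space is $O(2^{i(\theta-\beta)})$, which is summable.
\end{proof}

The theorem rests on two lemmas. The first says that truncation is possible with no loss if we allow a second octant of frequencies. Let
\[
\Sigma:=\{\xi_1\ge0,\ \xi_2\ge0,\ \xi_3\ge0\}\cup\{\xi_1<0,\ \xi_2<0,\ \xi_3\ge0\}.
\]

\begin{lemma}\label{octants}
Let $1<p<\infty$, $f\in H^p$ and $\lambda>0$. There is a function $u$ with spectrum in $\Sigma$ such that
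\[
\|u\|_\infty\lesssim\lambda,\qquad\|f-u\|_p\lesssim\|(|f|-\lambda)_+\|_p .
\]
\end{lemma}

The second is our substitute for a stopping time.

\begin{lemma}\label{stopping}
Let $1<p<\infty$, $\Lambda>0$, and let $F\in H^p$ have degree at most $2^L$ in $x_3$, where $L\ge1$ is an integer. Suppose that $h\in L^p$ is analytic in $x_1$ and $x_2$, and that
\begin{equation}\label{majorant}
|F|^2\le4\Lambda^2(1+|h|),\qquad\re h\ge\frac{|h|}2-\frac1{2(L+1)} .
\end{equation}
Then there is $g\in H^\infty$ such that
\[
\|g\|_\infty\lesssim\Lambda,\qquad\|F-g\|_p\lesssim\Lambda(L+1)^2\|h\|_p .
\]
\end{lemma}

We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\varepsilon:=\|(|f|-\lambda)_+\|_p$, and let $L$ be the least integer with $2^{L-1}\ge N$. Take $u$ from Lemma \ref{octants}. Since $V_{L-1}f=f$, we may replace $u$ by $V_{L-1}u$, so that $\hat u(\xi)=0$ for $\xi_3>2^L$. By homogeneity, we may assume that $\lambda\simeq1$ and $\|u\|_\infty\le1$. Define
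\[
F:=P_1u,\qquad\phi:=-\overline{P_1^\perp u}.
\]
Both functions belong to $L^s$ for every $s<\infty$. Because the spectrum of $u$ lies in $\Sigma$, the function $F$ is analytic in all three variables, and $\phi$ is analytic in $x_1$ and $x_2$. Moreover, since $P_1f=f$,
\begin{equation}\label{proxy}
F=\bar\phi+u,\qquad\|F-f\|_p+\|\phi\|_p\lesssim\varepsilon .
\end{equation}
As a function of $x_1$, $\phi$ has mean zero and bounded $\mathrm{BMO}$ norm, uniformly in the other variables. So Lemma \ref{moments} and Fubini's theorem give
\begin{equation}\label{phimoments}
\|\phi\|_s^s\le(Cs)^s\|\phi\|_p^p,\qquad s\ge p .
\end{equation}

Let $m$ be the least integer with $2^m\ge L+1$; then $m\lesssim\log\log N$. Set
\[
\Lambda:=Am,\qquad h:=\Big(\frac{F\phi}{\Lambda^2}\Big)^m,
\]
where $A\ge10$ will depend only on $p$. The function $h$ is analytic in $x_1$ and $x_2$, and we claim that it satisfies \eqref{majorant}.

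Where $|\phi|<2m$, we have $|F\phi|\le6m^2$ and hence $|h|\le16^{-m}$. The second inequality in \eqref{majorant} holds there because $\frac32\cdot16^{-m}\le\frac1{2(L+1)}$. Where $|\phi|\ge2m$, \eqref{proxy} gives
\[
F\phi=|\phi|^2(1+w),\qquad|w|\le\frac1{2m}.
\]
So $|\arg h|\le m\arcsin\frac1{2m}\le\frac\pi6$, and $\re h\ge|h|/2$. The same formula shows that $|h|\ge\frac12(|\phi|/\Lambda)^2$ wherever $|\phi|\ge\Lambda$. Thus $|\phi|^2\le\Lambda^2(1+2|h|)$ everywhere. Since $|F|^2\le2+2|\phi|^2$, the claim follows.

Next, $|h|\le2^m\Lambda^{-2m}(|\phi|+|\phi|^{2m})$. Using \eqref{phimoments} with $s=2mp$ we obtain
\[
\|h\|_p\le\Big(\frac{C_pm}\Lambda\Big)^{2m}\|\phi\|_p\le16^{-m}\|\phi\|_p,
\]
once $A$ is large enough. Lemma \ref{stopping} now produces $g\in H^\infty$ with
\[
\|g\|_\infty\lesssim m\lesssim\log\log N,\qquad\|F-g\|_p\lesssim m\,4^m\,16^{-m}\|\phi\|_p\lesssim\varepsilon .
\]
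Together with \eqref{proxy}, this proves the theorem.
\end{proof}

The proof of Lemma \ref{octants} follows the method of Kislyakov and Xu \cite{KX}, which builds on \cite{Bourgain}. The additional point is that the operator
\[
Q:=P_1-P_2^\perp=P_1P_2-P_1^\perp P_2^\perp
\]
annihilates two of the four quadrants, although it is only a difference of one-parameter singular integrals.

\begin{proof}[Proof of Lemma \ref{octants}]
Let $\Pi:=P_3Q^2$ be the projection onto the frequencies in $\Sigma$, and note that $P_3Q=Q\Pi$. Put $\varepsilon:=\|(|f|-\lambda)_+\|_p$. We will show that
\begin{equation}\label{dual}
|\ip fg|\lesssim\lambda\|g\|_1+\varepsilon\|\Pi g\|_{p'},\qquad g\in L^{p'}.
\end{equation}

To see that this suffices, let $\mathcal C$ be the set of sums $u+r$, where $u$ and $r$ have spectrum in $\Sigma$, $\|u\|_\infty\le C\lambda$ and $\|r\|_p\le C\varepsilon$. This set is convex, balanced and weakly compact in $L^p$. Let $Z$ be the space of trigonometric polynomials with spectrum outside $\Sigma$. If $f\notin\mathcal C$, the Hahn--Banach theorem gives $g\in L^{p'}$ with
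\[
|\ip fg|>\sup_{w\in\mathcal C}|\ip wg|\ge C\lambda\operatorname{dist}_{L^1}(g,Z)+\frac{C\varepsilon}{\|\Pi\|_{L^p\to L^p}}\|\Pi g\|_{p'} .
\]
Adding an element of $Z$ to $g$ changes neither $\ip fg$ nor $\Pi g$. So for large $C$ this contradicts \eqref{dual}.

We turn to \eqref{dual}. Write $a:=\|g\|_1$ and $b:=\|\Pi g\|_{p'}$. If $b=0$ then $\ip fg=0$, so we assume $b>0$ and define $t$ by $t^{1/p}a^{1/p'}=b$. With this choice,
\begin{equation}\label{good}
\|v\|_1\lesssim a,\quad\|v\|_\infty\lesssim t\qquad\Longrightarrow\qquad\|v\|_{p'}\lesssim b,\quad\int|fv|\lesssim\lambda a+\varepsilon b .
\end{equation}
Apply \eqref{CZ} to $g$ at height $t$ twice, once in $x_1$ and once in $x_2$. This gives two decompositions $g=v_1+d_1=v_2+d_2$, and \eqref{good} applies to $v_1$ and $v_2$. Let
\[
B:=P_1d_1-P_2^\perp d_2=Qg-P_1v_1+P_2^\perp v_2\in L^{p'}.
\]
The first expression, together with \eqref{CZ} and the weak type $(1,1)$ inequality, shows that
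\begin{equation}\label{bad}
\int\min(|B|,t)\lesssim a,\qquad|\{|B|>y\}|\lesssim\frac ay,\quad y>0 .
\end{equation}
The second expression shows that
\begin{equation}\label{regular}
\|P_3B\|_{p'}\lesssim b,\qquad\ip fg=\ip f{v_1}+\ip fB .
\end{equation}

By \eqref{good}, it remains to estimate $\ip fB$. Let $\ell:=\log^+(|B|/t)$, let $\tilde\ell$ be its conjugate function in $x_3$, and put $O:=\exp(-\ell-i\tilde\ell)$. Then $O$ is analytic in $x_3$, $|O|\le1$, and $|OB|=\min(|B|,t)$. By \eqref{bad} and \eqref{good},
\[
|\ip{Of}B|\lesssim\lambda a+\varepsilon b .
\]
Also $|\{\ell>y\}|\lesssim e^{-y}a/t$ for $y>0$, so
\[
\|1-O\|_p\le\|\ell+i\tilde\ell\|_p\lesssim(a/t)^{1/p}.
\]
Since $(1-O)f$ is analytic in $x_3$, \eqref{regular} yields
\[
|\ip{(1-O)f}B|=|\ip{(1-O)f}{P_3B}|\lesssim\big(\lambda(a/t)^{1/p}+\varepsilon\big)b=\lambda a+\varepsilon b .
\]
This proves \eqref{dual}.
\end{proof}

In the next proof we damp the Littlewood--Paley pieces of $F$ by a sequence of bounded variation, in the spirit of \cite{Jones}. The sequence is built from $h$ by holomorphic operations only.

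\begin{proof}[Proof of Lemma \ref{stopping}]
For $0\le k\le L$ put
\[
A_k:=1+\sum_{j=0}^k\Po_j*h,\qquad\eta_k:=\Po_k*|h|,\qquad\alpha_k:=1+\sum_{j=0}^k\eta_j,
\]
and let $\alpha_{-1}:=1$. The second inequality in \eqref{majorant} gives
\begin{equation}\label{sector}
\tfrac12\alpha_k\le\re A_k\le|A_k|\le\alpha_k .
\end{equation}
For almost every $x_3$, the function $A_k(\cdot,\cdot,x_3)$ belongs to $H^p(\T^2)$, and its extension to the bidisc has real part at least $\frac12$. Hence $b_k:=1/A_k$ is bounded and analytic in $x_1$ and $x_2$. The same is true of $a_k:=V_{k-2}b_k$. By \eqref{analytic}, the function
\[
g:=\sum_{k=0}^La_k\,\Delta_kF
\]
belongs to $H^p$. To bound it we need three pointwise estimates.

First, \eqref{kernel}, \eqref{harnack} and the first inequality in \eqref{majorant} give
\begin{equation}\label{partialsums}
|V_kF|+|\Delta_kF|\lesssim(\Po_k*|F|^2)^{\frac12}\lesssim\Lambda\alpha_k^{1/2}.
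\end{equation}

Second, since $\eta_k=\alpha_k-\alpha_{k-1}$,
\begin{equation}\label{telescope}
\sum_{k=0}^L\frac{\eta_k}{\alpha_k^{3/2}}\le\sum_{k=0}^L\frac{\eta_k}{\alpha_{k-1}^{1/2}\alpha_k}\le2\sum_{k=0}^L\big(\alpha_{k-1}^{-1/2}-\alpha_k^{-1/2}\big)\le2 .
\end{equation}

Third, we claim that
\begin{equation}\label{smoothing}
|a_k-b_k|\lesssim\alpha_k^{-2}\sum_{j=0}^k2^{j-k}\eta_j .
\end{equation}
Fix $x_1,x_2$ and write $t$ for $x_3$. By \eqref{harnack}, for $j\le k$ we have
\[
|\Po_j*h(t-s)-\Po_j*h(t)|\lesssim2^j|s|(1+2^j|s|)^2\eta_j(t)\le2^{j-k}(1+2^k|s|)^3\eta_j(t),
\]
and also $\alpha_k(t)\lesssim(1+2^k|s|)^2\alpha_k(t-s)$. Therefore, by \eqref{sector},
\[
|b_k(t-s)-b_k(t)|=\frac{|A_k(t-s)-A_k(t)|}{|A_k(t-s)|\,|A_k(t)|}\lesssim\frac{(1+2^k|s|)^5}{\alpha_k(t)^2}\sum_{j=0}^k2^{j-k}\eta_j(t).
\]
Integrating against $|V_{k-2}(s)|$ and using \eqref{kernel}, we get \eqref{smoothing}.

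Now summation by parts gives
\[
g=b_LV_LF+\sum_{k=1}^L(b_{k-1}-b_k)V_{k-1}F+\sum_{k=0}^L(a_k-b_k)\Delta_kF .
\]
By \eqref{sector}, $|b_L|\le2/\alpha_L$ and $|b_{k-1}-b_k|\le4\eta_k/(\alpha_{k-1}\alpha_k)$. Since $\alpha_k$ increases with $k$, the three estimates show that
\[
\frac{|g|}\Lambda\lesssim\alpha_L^{-1/2}+\sum_{k=1}^L\frac{\eta_k}{\alpha_{k-1}^{1/2}\alpha_k}+\sum_{j=0}^L\frac{\eta_j}{\alpha_j^{3/2}}\sum_{k\ge j}2^{j-k}\lesssim1 .
\]

Finally, \eqref{sector} and \eqref{smoothing} give $|1-a_k|\lesssim(\alpha_k-1)/\alpha_k$. Since $F=V_LF$, we conclude from \eqref{partialsums} that
\[
|F-g|\le\sum_{k=0}^L|1-a_k||\Delta_kF|\lesssim\Lambda\sum_{k=0}^L(\alpha_k-1)\le\Lambda(L+1)\sum_{j=0}^L\eta_j .
\]
As $\|\eta_j\|_p\le\|h\|_p$, the lemma follows.
\end{proof}

\begin{remark}
The degree enters only through the number of terms in $A_k$. Each term contributes an error to \eqref{sector} and to $\|F-g\|_p$, and these errors are exponentially small in $\Lambda$. There are about $\log N$ terms, which accounts for the double logarithm.
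\end{remark}

\noindent\textbf{Question.} Does Theorem \ref{main} hold with a constant independent of $N$?

\section{Truncation of the Square Function}

In this section $\Delta_j$, $j\in\Z_+^3$, denotes the tri-parameter projection. We show that the sequence $(\Delta_jf)$ can be truncated with no loss.

\begin{theorem}\label{second}
Let $1\le r<p<\infty$, and let $f\in H^p(\T^3)$ satisfy $S_r(f)\in L^p$. For every $\lambda>0$ there are functions $g_j^\lambda\in H^\infty(\T^3)$, $j\in\Z_+^3$, such that
\[
\Big(\sum_j|g_j^\lambda|^r\Big)^{\frac1r}\lesssim\lambda\quad\text{a.e.},
\]
and such that $E(\lambda):=\sum_j\|\Delta_jf-g_j^\lambda\|_r^r$ satisfies
\[
\int_0^\infty\lambda^{p-r-1}E(\lambda)\,d\lambda\lesssim\|S_r(f)\|_p^p .
\]
\end{theorem}

For $r=2$ the hypothesis holds for every $f\in H^p$.

\begin{corollary}\label{secondcor}
The following hold on the tridisc.
\begin{enumerate}
\item[(i)] Let $T$ be a linear operator of norm at most $1$ from $H^2$ to $L^2(\mu)$ and from $H^\infty$ to $L^\infty(\mu)$. Then
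\[
\Big\|\big(\sum_j|T\Delta_jf|^2\big)^{\frac12}\Big\|_{L^p(\mu)}\lesssim\|f\|_p,\qquad f\in H^p,\quad2<p<\infty .
\]
\item[(ii)] For $1<p<\infty$ and $f\in H^p$,
\[
\|f\|_{(H^1,H^\infty)_{1-1/p,\,p}}\lesssim\|S_1(f)\|_p .
\]
\end{enumerate}
\end{corollary}

By Khintchine's inequality, (i) is the conclusion of the Marcinkiewicz theorem for $\sum_j\pm\Delta_jf$, averaged over the signs.

\begin{proof}
(i) Take $r=2$. For every finitely supported unit vector $(c_j)$ in $\ell^2$ we have
\[
\Big\|\sum_jc_jTg_j^\lambda\Big\|_\infty\le\Big\|\sum_jc_jg_j^\lambda\Big\|_\infty\le C\lambda .
\]
Using a countable dense set of such vectors, we get $(\sum_j|Tg_j^\lambda|^2)^{1/2}\le C\lambda$ almost everywhere. By Chebyshev's inequality,
\[
\mu\Big\{\big(\sum_j|T\Delta_jf|^2\big)^{\frac12}>2C\lambda\Big\}\lesssim\lambda^{-2}E(\lambda).
\]
Multiply by $\lambda^{p-1}$ and integrate.

(ii) Take $r=1$. The function $\sum_jg_j^\lambda$ shows that
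\[
K(t):=K(t,f;H^1,H^\infty)\le E(\lambda)+Ct\lambda .
\]
So the set $\{t>0:K(t)/t>2C\lambda\}$ has measure $O(E(\lambda)/\lambda)$. Again multiply by $\lambda^{p-1}$ and integrate.
\end{proof}

The theorem follows from a construction of analytic cut-offs for positive sums over rectangles.

\begin{lemma}\label{cutoffs}
Let $1<q<\infty$, let $b_R\ge0$ be indexed by the dyadic rectangles of $\T^3$, and suppose that $\Phi:=\sum_Rb_R\chi_R\in L^q$. For every $\tau>0$ there are functions $O_R^\tau\in H^\infty$, with $\|O_R^\tau\|_\infty\lesssim1$, such that
\begin{align}
&\sum_Rb_R\rho_R^3\,|O_R^\tau|\lesssim\tau\quad\text{a.e.},\label{cut1}\\
&\int_0^\infty\tau^{q-2}\Big(\sum_Rb_R\int\rho_R\,|1-O_R^\tau|\Big)d\tau\lesssim\|\Phi\|_q^q .\label{cut2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{second}]
For $R\in\D_j$ let
\[
f_R:=\big((V_{j_1-2}\otimes V_{j_2-2}\otimes V_{j_3-2})\chi_R\big)\,\Delta_jf,\qquad c_R:=\inf_RM_{1/2}(\Delta_jf).
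\]
Then $\sum_{R\in\D_j}f_R=\Delta_jf$, and each $f_R$ is an analytic polynomial by \eqref{analytic}. The first factor of $f_R$ is $O(\rho_R^6)$ by \eqref{kernel}, so \eqref{peetre} gives $|f_R|\lesssim c_R\rho_R^3$.

Apply Lemma \ref{cutoffs} with $b_R=c_R^r$, $q=p/r$ and $\tau=\lambda^r$. By \eqref{FS},
\[
\|\Phi\|_q^q\le\Big\|\big(\sum_jM_{1/2}(\Delta_jf)^r\big)^{\frac1r}\Big\|_p^p\lesssim\|S_r(f)\|_p^p .
\]
Define $g_j^\lambda:=\sum_{R\in\D_j}O_R^\tau f_R$. Since $\sum_{R\in\D_j}\rho_R\lesssim1$ and the cut-offs are uniformly bounded, H\"older's inequality gives
\[
|g_j^\lambda|^r\lesssim\sum_{R\in\D_j}b_R\rho_R^3|O_R^\tau|,\qquad|\Delta_jf-g_j^\lambda|^r\lesssim\sum_{R\in\D_j}b_R\rho_R|1-O_R^\tau| .
\]
Summing over $j$ and using \eqref{cut1} and \eqref{cut2}, we obtain the two conclusions.
\end{proof}

The cut-offs are modelled on the exponential factors in Jones' interpolation formula \cite{Jones}. The use of rectangles which are comparable in two of three directions goes back to C\'ordoba's covering lemma \cite{Cordoba}.

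\begin{proof}[Proof of Lemma \ref{cutoffs}]
Let $\Psi:=\sum_Rb_R\rho_R$. For $v\ge0$ we have $\int\rho_Rv\lesssim|R|\inf_RM(v)$, and hence $\int\Psi v\lesssim\int\Phi M(v)$. By duality,
\begin{equation}\label{psi}
\|\Psi\|_q\lesssim\|\Phi\|_q .
\end{equation}
For $R=I_1\times I_2\times I_3$ define
\[
w_{R,3}(x_3):=\frac1{|I_1||I_2|}\int_{I_1\times I_2}\Psi(y_1,y_2,x_3)\,dy_1dy_2,
\]
and define $w_{R,1}(x_1)$ and $w_{R,2}(x_2)$ symmetrically. Let $W_{R,l}\in H^q(\T)$ be the function with real part $w_{R,l}$ whose extension to the disc is real at the point $\zeta_l:=(1-|I_l|)e^{2\pi ic(I_l)}$. Fix a number $s$ with $\max(1,q-1)<s<q$ and an integer $k\ge s$. We set
\[
W_R(x):=\sum_{l=1}^3W_{R,l}(x_l),\qquad O_R^\tau:=1-\big(1-e^{-W_R/\tau}\big)^k .
\]
Since $\re W_R\ge0$, the function $O_R^\tau$ belongs to $H^\infty$ and satisfies
\begin{equation}\label{obounds}
|O_R^\tau|\le2^ke^{-\re W_R/\tau},\qquad|1-O_R^\tau|\lesssim\min(1,|W_R|/\tau)^s .
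\end{equation}

We prove \eqref{cut1} first. If $|I'|\ge|I|$ and $y\in I$, then for every $t\in\T$,
\[
1+\frac{|y-c(I')|}{|I'|}\le\Big(1+\frac{|t-c(I')|}{|I'|}\Big)\Big(1+\frac{|t-y|}{|I|}\Big),
\]
and therefore
\begin{equation}\label{bump}
\rho_{I'}(y)\ge\tfrac49\,\rho_{I'}(t)\rho_I(t).
\end{equation}
Write $R'\succeq R$ if $|I_l'|\ge|I_l|$ for at least two values of $l$. Because there are three variables, any two rectangles are comparable.

Fix $x$, and put $\beta_R:=b_R\rho_R(x)$ and $\sigma_R:=\sum_{R'\succeq R}\beta_{R'}$. Suppose that $R'$ is at least as long as $R$ in the first two directions. By \eqref{bump}, it contributes at least $\frac16\rho_R(x)\beta_{R'}$ to $w_{R,3}(x_3)$. The other two pairs of directions are treated in the same way, so
\[
\re W_R(x)\ge\tfrac16\rho_R(x)\sigma_R .
\]
Now group the rectangles according to $2^{-n-1}<\rho_R(x)\le2^{-n}$, $n\ge0$. By \eqref{obounds} and Lemma \ref{tournament},
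\[
\sum_Rb_R\rho_R(x)^3|O_R^\tau(x)|\lesssim\sum_{n\ge0}4^{-n}\sum_R\beta_R\exp\Big(-\frac{2^{-n}\sigma_R}{12\tau}\Big)\lesssim\sum_{n\ge0}4^{-n}2^n\tau\lesssim\tau .
\]

It remains to prove \eqref{cut2}. Let $\omega$ be the harmonic measure of the disc at $\zeta_3$. Its density is comparable to $\rho_{I_3}/|I_3|$. Since $W_{R,3}$ is real at $\zeta_3$, M.~Riesz's theorem, transported by a M\"obius map, gives
\[
\int\rho_R|W_{R,3}|^s\lesssim|R|\int|W_{R,3}|^s\,d\omega\lesssim|R|\int w_{R,3}^s\,d\omega .
\]
By Jensen's inequality, the last expression is $O\big(\int\rho_R\Psi^s\big)$, and hence $O(|R|\,y_R^s)$, where $y_R:=\inf_RM_s(\Psi)$. The same holds for $W_{R,1}$ and $W_{R,2}$. So \eqref{obounds} gives
\[
\int\rho_R|1-O_R^\tau|\lesssim|R|\min(1,y_R/\tau)^s .
\]
Since $0<q-1<s$, we may integrate in $\tau$. The left side of \eqref{cut2} is then bounded by a constant times
\[
\sum_Rb_R|R|\,y_R^{q-1}\le\int\Phi\,M_s(\Psi)^{q-1}\le\|\Phi\|_q\|M_s(\Psi)\|_q^{q-1}\lesssim\|\Phi\|_q^q .
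\]
In the last step we used $s<q$ and \eqref{psi}.
\end{proof}

\end{document}
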